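# Undriven creation of large NOON states of polar bosons in four-well potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polar bosons in a triple well can form mesoscopic superpositions without external driving, provided the interaction $U$ and the hopping $J$ satisfy $|U|\gg J\sqrt N$. We show that this splitter never exceeds a fidelity of $18/19$ with an $N$-particle NOON state, and that a rhombus of four wells removes both restrictions. We prove that a time-independent Hamiltonian turns a localized condensate into a NOON state with any prescribed infidelity $\varepsilon$ for all sufficiently large $N$. It requires $|U|/J=O(\varepsilon^{-1/4})$ and a time $O(\varepsilon^{-1/2})/J$, both independent of $N$. The same wells provide a Heisenberg-limited interferometer with nearly unit visibility.

---

The dipole-dipole interaction (DDI) couples particles in different wells of a trap, so the population of one well can control tunneling elsewhere. Lahaye, Pfau and Santos [1] used this to create mesoscopic quantum superpositions (MQS). In their triple well, $N$ bosons released from the center move coherently to the left or to the right, and a four-well square displays fringes of period $\pi/N$. The Hamiltonian is static, and no pulses or measurements are needed. However, the scheme requires $|U|\gg J\sqrt{N-1}$, which confines it to small samples. Moreover, for $N\ge3$ the splitter's fidelity with a NOON state is at most $18/19$, at any time and any interaction strength (Supplement, Sec. I).

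Other routes to NOON states are slow or need external control. Collective tunneling in a static double well takes a time that grows at least exponentially with $N$ [2]. It can be accelerated by periodic [3] or counterdiabatic [4] driving. Grün *et al.* [5] obtained NOON states and full-contrast fringes from an integrable version of the square. Their scheme uses slow second-order tunneling, followed by a measurement on part of the particles. One-axis twisting gives an exact superposition in a time of order $1/|U|$ [6], but a further rotation is needed to separate its branches in space. The optimal time for pulsed all-to-all interactions, $O[\ln N/(N|U|)]$, was recently attained by Shou *et al.* [7], following Yin [8].

In this Letter we show that a *static* lattice with density-density interactions creates spatial NOON states of arbitrarily high fidelity, with neither the time nor $|U|/J$ growing with $N$. To our knowledge, no earlier undriven scheme has these properties. We combine two known ideas: a single particle can switch the tunneling of a condensate [9], and a weakly coupled chain transmits resonantly only for one parity of its length [10]. Here the switching particle comes from the condensate and returns to it, and the chain lies in Fock space. Complete proofs are given in the Supplement.

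We consider four wells at the corners of a rhombus made of two equilateral triangles, with the dipoles normal to its plane. Wells 1 and 3 lie on the short diagonal. Wells 2 (the *bridge*) and 4 (the *gate*) lie on the long one. Five pairs of wells have the same DDI $U_1$. The pair 2–4 has $U_1/\alpha$, with $\alpha=3\sqrt3$ for point-like wells. As in Ref. [1], we tune the on-site interaction to $U_0=U_1\equiv U<0$. Up to a constant, and with $\hbar=1$,

$$
H=Vn_2n_4+\sum_i\mu_in_i-\Big[(Ja_2^\dagger+J_4a_4^\dagger)(a_1+a_3)+J_{13}a_1^\dagger a_3+{\rm h.c.}\Big],\tag{1}
$$

where $V=(1-1/\alpha)|U|$ and the $\mu_i$ are static offsets.

Let $\sigma$ be a small mixing parameter and $\kappa=\sqrt{1-\sigma^2}$. We choose $J=\sigma\kappa V/\sqrt2$, $J_{13}=-\mu_1=-\mu_3=\sigma^2V/2$ and $\mu_2=-\kappa^2V$, and we write $J_4=j/\sqrt2$ and $\mu_4=\mu$. In terms of the modes

$$
s=\frac{a_1+a_3}{\sqrt2},\qquad d=\frac{a_1-a_3}{\sqrt2},\qquad f=\kappa a_2+\sigma s,\qquad b=\kappa s-\sigma a_2,
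$$

Eq. (1) is exactly

$$
H=-Vf^\dagger f+n_4(Vn_2+\mu)-j(a_4^\dagger s+s^\dagger a_4).\tag{2}
$$

From now on the unit of energy is $\sigma V=\sqrt2J/\kappa$.

For $j=0$ and an empty gate, $b$ and $d$ form a zero-energy doublet. Its localized (Wannier) orbitals are $u=(b+d)/\sqrt2$ and $v=(b-d)/\sqrt2$. They are orthogonal and have weight at least $1-\sigma^2$ in wells 1 and 3, respectively. We denote by $|u\rangle$ and $|v\rangle$ the states with all $N$ bosons in one of these orbitals.

The mechanism is as follows. The mode $d$ is absent from Eq. (2), so $n=N-d^\dagger d$ is conserved, as in Ref. [5]. The state $|u\rangle$ is a binomial superposition of states $|n\rangle$ with $n$ bosons in $b$ and the rest in $d$. One boson entering the gate lifts the bridge into resonance. The other $n-1$ bosons then have single-particle energies $\pm1$, and the levels of the system are

$$
\mu+M,\qquad M=-(n-1),\,-(n-3),\dots,\,n-1 .
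$$

If $\mu$ is close to an even integer, one of these levels is nearly resonant with $|n\rangle$ when $n$ is odd, and none is when $n$ is even.

The overlap of the condensate with the resonant level is of order $N^{-1/4}$, while tunneling into the gate is Bose enhanced by $\sqrt N$. The resonant coupling is therefore of order $jN^{1/4}$, and it can be kept fixed as $N$ grows. One detuned Rabi cycle then multiplies the odd components by $i$ and leaves the even ones unchanged. This operation $S$, familiar from Kerr evolution [6], gives

$$
S|u\rangle=\frac{e^{i\pi/4}}{\sqrt2}\Big(|u\rangle-i(-1)^N|v\rangle\Big),\tag{3}
$$

and likewise with $u\leftrightarrow v$.

We now state the main result. Take an even integer $Q\ge2$ and $0<\gamma\le1/6$, and set

$$
\sigma^2=\frac{Q+1}{2Q^2},\qquad j^2=\frac{3\sqrt\pi\,\gamma^2}{\kappa\sqrt N},\qquad \mu=2\gamma-2k,\qquad T=\frac{\pi}{2\gamma}.\tag{4}
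$$

Here $k$ is one of the four integers $\lfloor N\sigma/4\rfloor+\{0,1,2,3\}$, selected in Sec. II to detune double occupation of the gate. *Then, for every $N$ and every normalized superposition $\psi$ of $|u\rangle$ and $|v\rangle$,*

$$
\big\|e^{-iHT}\psi-S\psi\big\|\le\delta\equiv C\big(\gamma+\sigma^2+N^{-1/2}\big)+C_\sigma\gamma N^{-1/30}.\tag{5}
$$

Throughout, $C$ denotes absolute constants and $C_\sigma$ constants that depend only on $\sigma$.

Equation (5) concerns the full Hamiltonian (1), with no restriction on the gate occupation. Ordinary perturbation theory does not give it, because the gate hopping acting on $|u\rangle$ has norm of order $\gamma N^{1/4}$, which eventually exceeds the level spacing. The proof instead sums the perturbation series in a weighted norm.

The NOON infidelity is at most $\delta^2$. Taking $\gamma$ and $\sigma^2$ to be small multiples of $\sqrt\varepsilon$ makes it less than $\varepsilon$ for all sufficiently large $N$, with

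$$
|U|/J=O(\varepsilon^{-1/4}),\qquad JT=O(\varepsilon^{-1/2}).\tag{6}
$$

A smaller $\gamma$, still independent of $N$, covers every $N\ge C/\varepsilon$.

The scaling of $T$ with $N$ is optimal at bounded hopping. The largest hopping in Eq. (1) is $J$, so the Cauchy–Schwarz inequality gives $|d\langle n_3\rangle/dt|\le2\sqrt3J\sqrt{N\langle n_3\rangle}$. Bringing half of the mean population to well 3 therefore takes a time at least of order $1/J$, even with arbitrary time-dependent offsets and density-density interactions.

In the strongly interacting regime of Ref. [1], the orbitals $u$ and $v$ can be replaced by the bare wells. *Take $k=0$ in Eq. (4) and give the gate an additional on-site interaction $Vn_4(n_4-1)/2$. Then*

$$
\Big\|e^{-iHT}|N,0,0,0\rangle-\frac{e^{i\pi/4}}{\sqrt2}\big(|N,0,0,0\rangle-i(-1)^N|0,0,N,0\rangle\big)\Big\|\le C\Big(\gamma+\frac1{\sqrt N}+\frac{J\sqrt N}{V}\Big).\tag{7}
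$$

The fidelity ceiling is thus also lifted for bare Fock states, under the original condition $|U|\gg J\sqrt N$.

Since Eq. (5) holds for any superposition of the two branches, the rhombus also recombines them, as in the two-splitter scheme of Ref. [11]. Start from $|u\rangle$, imprint the signal $e^{-i\phi(n_1-n_3)}$ at time $T$, and wait until $2T$. In $|u\rangle$ and $|v\rangle$ the imbalance $n_1-n_3$ has mean $\pm\kappa N$ and variance $N\sigma^2/2$. The imprint therefore acts on them as $e^{\mp i\kappa N\phi}$, with an error of at most $|\phi|\sigma\sqrt{N/2}$. By Eq. (3), the output is

$$
\sin(\kappa N\phi)\,|u\rangle+(-1)^N\cos(\kappa N\phi)\,|v\rangle,\tag{8}
$$

up to an error $2\delta+|\phi|\sigma\sqrt N$ in norm.

It suffices to observe which of wells 1 and 3 holds the cloud, so single-particle resolution is unnecessary. One shot distinguishes $\phi=0$ from $\phi=\pi/(2\kappa N)$ with nearly unit probability. This is within a factor $1/\kappa$ of the Heisenberg limit, since the imprint cannot make any $N$-particle state orthogonal to itself for $|\phi|<\pi/(2N)$.

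We finally comment on experimental requirements. The sign $U_1<0$ calls for an inverted DDI, as for the square of Ref. [1]. The gate offset $\mu\simeq-N\sigma/2$ grows with $N$, because it cancels the mean-field shift $V\langle n_2\rangle$. The particle number need only be known to shot noise: settings designed for $N$ obey Eq. (5) for any actual number $N'$ with $|N'-N|\le\sqrt N$, with $N'$ replacing $N$ in Eqs. (3) and (8).

The scheme is resonant and needs accurate tuning. A perturbation $H'$ adds at most $T\|H'\|$ to the error. Tilts well below $1/(NT)$ and interaction mismatches well below $1/(N^2T)$ are therefore harmless. Our results concern the lossless single-band model, and we have not optimized the constants. Pulsed protocols such as that of Ref. [7] remain faster in units of $1/|U|$.

In summary, polar bosons in four static wells realize an all-or-nothing beam splitter of arbitrarily high fidelity. The interaction strength and the time it requires are independent of the particle number, and two passages through it give a Heisenberg-limited interferometer.

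---

# Supplementary material

## I. Fidelity ceiling of the triple-well splitter

The splitter of Ref. [1] is $H_{\rm s}=-J[a_2^\dagger(a_1+a_3)+{\rm h.c.}]+Vn_1n_3$, with initial state $|0,N,0\rangle$. The conserved operator $O=H_{\rm s}^2/(NJ^2)$ satisfies, for any $V$,

$$
O|0,N,0\rangle=2|0,N,0\rangle+\sqrt{\tfrac{N-1}{N}}\Big(\sqrt2|2,N-2,0\rangle+\sqrt2|0,N-2,2\rangle+2|1,N-2,1\rangle\Big),
$$

$$
O|N,0,0\rangle=|N,0,0\rangle+\sqrt{\tfrac{2(N-1)}{N}}\,|N-2,2,0\rangle+\tfrac1{\sqrt N}|N-1,0,1\rangle .
$$

In the evolved state $\psi$, therefore, $O$ has mean 2 and variance below 8. For $N\ge3$, in any NOON state $\chi$ of wells 1 and 3 it has mean 1 and variance below 2.

Let $\mathcal F=|\langle\chi,\psi\rangle|^2$. We have

$$
\langle\chi,\psi\rangle=\langle(O-1)\chi,\psi\rangle-\langle\chi,(O-2)\psi\rangle ,
$$

where $(O-1)\chi\perp\chi$ and $(O-2)\psi\perp\psi$. Hence $\sqrt{\mathcal F}\le(\sqrt2+\sqrt8)\sqrt{1-\mathcal F}$, which is $\mathcal F\le18/19$.

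## II. Spectrum at fixed gate occupation

Sections II–V prove Eq. (5). In our units $V=1/\sigma$, and $\sigma^2\le3/8$. By enlarging $C$ we may assume $N\ge200$. We fix the conserved number $n$, omit the spectator mode $d$, and assume $|n-N/2|\le N/10$ until the end of Sec. V.

Write $H=H^0+W$, with $W=-j(a_4^\dagger s+{\rm h.c.})$. *Sector $r$* is the subspace $n_4=r$, and $\varphi_r$ is the component of a vector $\varphi$ in it. Put $\nu=f^\dagger f$ and $B=b^\dagger f+f^\dagger b$. In sector $r$, $H^0$ acts on the $n-r$ bosons in the modes $b,f$ as

$$
H_r=-V\nu+r(Vn_2+\mu)={\rm const}+\beta_r\nu-r\kappa B,\tag{S1}
$$

with $\beta_r=V[r(1-2\sigma^2)-1]$. In particular, $\beta_1=-2\sigma$ is bounded uniformly in $\sigma$.

*Sector 0.* The levels are $-V\nu$, and $|n\rangle$ is the state with $\nu=0$.

*Sector 1.* In the basis $(b,f)$, the one-particle matrix of $H_1-\mu$ is $\begin{pmatrix}\sigma&-\kappa\\-\kappa&-\sigma\end{pmatrix}$, with eigenvalues $\pm1$. The levels $2\gamma-2k+M$ are nondegenerate. For odd $n$, the level $M=2k$ has energy $2\gamma$, and we call its eigenvector $D$.

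Each boson in $b$ has energy $+1$ with probability $(1+\sigma)/2$. With a suitable phase of $D$, it follows that $\langle D|W|n\rangle=-g_n$, where $g_n=j\kappa\sqrt{nP_n}$ and $P_n$ is the binomial probability that $n-1$ such energies sum to $2k$. The de Moivre–Laplace local limit theorem gives, uniformly for $\sigma^2\le3/8$,

$$
P_n=\frac1\kappa\sqrt{\frac{2}{\pi(n-1)}}\,\exp\!\Big[-\frac{(2k-(n-1)\sigma)^2}{2\kappa^2(n-1)}\Big]+O(1/n).
$$

Let $\xi=(n-N/2)/\sqrt N$ and $g=\sqrt3\gamma$. Since $2k-(n-1)\sigma=-\sigma\xi\sqrt N+O(1)$, Eq. (4) yields

$$
|g_n/g-1|\le|g_n^2/g^2-1|\le C\big[\sigma^2\xi^2+(1+|\xi|)N^{-1/2}\big].\tag{S2}
$$

*Sector 2.* The one-particle matrix of $H_2-2\mu$ has trace $V$ and determinant $-2\sigma^2V^2$. By Eq. (4), its eigenvalues are $-\omega$ and $(Q+1)\omega$, where $\omega=V/Q=\sqrt{2/(Q+1)}$. All levels thus lie in $4\gamma-4k+\omega\mathbb Z$, whatever $n$.

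Because $Q$ is even, $4/\omega=\sqrt{8(Q+1)}$ is irrational. The four candidate values of $4k$ are therefore separated modulo $\omega$ by at least $c_\sigma=\min_{l=1,2,3}{\rm dist}(4l,\omega\mathbb Z)>0$. Each of the three energies $0,-\gamma,3\gamma$ is closer than $c_\sigma/2$ to $4\gamma-4k+\omega\mathbb Z$ for at most one candidate. We choose a $k$ for which none of them is.

We can now define the unperturbed states $\psi$ and their energies $E$.

- For even $n$, let $\Pi$ project on $|n\rangle$, and take $\psi=|n\rangle$ and $E=0$.
- For odd $n$, let $\Pi$ project on the span of $|n\rangle$ and $D$. Take for $\psi$ either normalized eigenvector of $\begin{pmatrix}0&-g\\-g&2\gamma\end{pmatrix}$ in this basis, with eigenvalue $E=-\gamma$ or $3\gamma$.

Then $e^{-iET}=1$ for even $n$, and $e^{-iET}=i$ for both eigenvalues at odd $n$. Also $\|\Pi(H-E)\psi\|=|g_n-g|$, where we set $g_n=g$ for even $n$.

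Finally, define

$$
\mathcal G=\begin{cases}(1-\Pi)(H^0-E)^{-1}&\text{in sectors }r\le2,\\ (H^0-E-i)^{-1}&\text{in sectors }r\ge3,\end{cases}
$$

together with $K=1+|H^0|$ and $\|\varphi\|_+=\|K^{1/2}\varphi\|$. Outside the range of $\Pi$, the levels of sectors 0 and 1 are at least $1/2$ away from $E$, and those of sector 2 at least $c_\sigma/2$. Hence

$$
\|K^{1/2}\mathcal GK^{1/2}\|\le C_\sigma,\tag{S3}
$$

with an absolute constant in sector 1.

## III. Weight of states near the stationary condensate

When the gate is occupied, the cloud passes quickly through the region of small $\nu$. We quantify this with the positive-commutator method [12].

Let $R=17$, $1\le r\le R$ and $m=n-r\ge N/4$. For $L\ge2$ put $\rho_L=(\nu+L)^{1/2}$, and let $\rho=\rho_2$. In the basis $|\nu\rangle$, $0\le\nu\le m$, the operator $B$ has off-diagonal elements $t_\nu=\sqrt{\nu(m-\nu+1)}$. With $x_\nu=(\nu+L)^{-1/2}$, define the anti-Hermitian operator

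$$
A_L=\frac1{\sqrt m}\sum_{\nu=1}^m t_\nu x_\nu\big(|\nu\rangle\langle\nu-1|-|\nu-1\rangle\langle\nu|\big).
$$

Its entries have modulus at most 1, so $\|A_L\|\le2$ and $\|[\nu,A_L]\|\le2$. The operators $A_L$, $b$ and $f$ change $\nu$ by at most one. Conjugating them by a weight $\rho_{L'}^{\pm1}$ or $\rho_{L'}^{\pm2}$ therefore changes their norm bounds ($2$, $\sqrt N$ and $\sqrt N$) only by an absolute factor. We use this fact repeatedly.

The matrix $\sqrt m\,[B,A_L]$ has diagonal elements $2(t_{\nu+1}^2x_{\nu+1}-t_\nu^2x_\nu)$. Its only other elements connect $\nu-1$ with $\nu+1$ and equal $t_\nu t_{\nu+1}(x_\nu-x_{\nu+1})\ge0$. For a vector with amplitudes $z_\nu$, we bound their contribution using

$$
2t_\nu t_{\nu+1}|z_{\nu-1}z_{\nu+1}|\le t_\nu^2|z_{\nu-1}|^2+t_{\nu+1}^2|z_{\nu+1}|^2 .
$$

Thus $\sqrt m\,[B,A_L]$ is bounded below by the diagonal matrix with entries

$$
t_{\nu+1}^2(x_{\nu+1}+x_{\nu+2})-t_\nu^2(x_{\nu-1}+x_\nu)
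=(m-\nu)\sum_{l=\nu-1}^{\nu}\big[(\nu+1)x_{l+2}-\nu x_l\big]-\nu(x_{\nu-1}+x_\nu).
$$

Since $x_l/x_{l+2}\le1+1/(l+L)$, each bracket is at least $x_{l+2}[1-\nu/(l+L)]$. This is nonnegative for $l=\nu-1$, and at least $L(\nu+L)^{-3/2}/\sqrt2$ for $l=\nu$. Moreover, $\nu x_{\nu-1}$, $\nu x_\nu$ and $\nu L(\nu+L)^{-3/2}$ are all at most $\sqrt m$. We obtain

$$
[B,A_L]\ge\sqrt{m/2}\;L(\nu+L)^{-3/2}-3.\tag{S4}
$$

For real $E'$ and any $\varphi$ in sector $r$, Eq. (S1) gives

$$
2\,{\rm Re}\langle(H_r-E')\varphi,A_L\varphi\rangle=\beta_r\langle\varphi,[\nu,A_L]\varphi\rangle-r\kappa\langle\varphi,[B,A_L]\varphi\rangle .
$$

Insert Eq. (S4) with parameter $L'$, multiply by $L'^{-3/2}$, and integrate over $L'\ge L$. Since $\int_L^\infty L'^{-1/2}(\nu+L')^{-3/2}dL'\ge(\nu+L)^{-1}$, the result is

$$
\|\rho_L^{-1}\varphi\|^2\le\frac{C_\sigma}{\sqrt{NL}}\Big(\|\varphi\|^2+\sup_{L'\ge2}\big|\langle(H_r-E')\varphi,A_{L'}\varphi\rangle\big|\Big).\tag{S5}
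$$

For $r=1$ the constant is absolute. In particular, $\|\rho^{-1}D\|\le CN^{-1/4}$. We need two further consequences.

First, for $E'=0$ the parenthesis is at most $C\|\varphi\|\,\|K\varphi\|$. Split $\varphi$ into spectral shells $2^l\le K<2^{l+1}$. There are $O(\ln N)$ of them, because $\|H_r\|\le C_\sigma N$. Applying Eq. (S5) to each shell and summing by Cauchy–Schwarz gives

$$
\|\rho_L^{-1}\varphi\|\le C_\sigma(NL)^{-1/4}\sqrt{\ln N}\,\|\varphi\|_+ ,\tag{S6}
$$

again with an absolute constant for $r=1$.

Second, in sector 1 there is a resolvent bound without the logarithm. Let $G=(H_1-E-i)^{-1}$ and $\varphi=Gy$. Then $\|\varphi\|^2=|{\rm Im}\langle\varphi,y\rangle|\le\|\rho^{-1}\varphi\|\,\|\rho y\|$, and $(H_1-E)\varphi=y+i\varphi$. For $E'=E$, the parenthesis in Eq. (S5) is therefore at most $C\|\rho^{-1}\varphi\|\,\|\rho y\|$. It follows that $\|\rho^{-1}G\rho^{-1}\|\le CN^{-1/2}$ and $\|G\rho^{-1}\|\le CN^{-1/4}$.

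By the level structure of sector 1, the restriction $\mathcal G_1$ of $\mathcal G$ can be written as $\mathcal G_1=hG=G+G^\dagger h'G$, where $h$ and $h'$ are functions of $H_1$ of norm at most $\sqrt5$. Hence

$$
\|\rho^{-1}\mathcal G_1\rho^{-1}\|\le CN^{-1/2},\qquad \|\mathcal G_1\rho^{-1}\|=\|\rho^{-1}\mathcal G_1\|\le CN^{-1/4}.\tag{S7}
$$

## IV. Suppression of multiple occupation of the gate

For $1\le r<R$, with $\varphi$ in sector $r$ and $\varphi'$ in sector $r+1$, we show that

$$
|\langle\varphi',W\varphi\rangle|\le C_\sigma\gamma N^{-1/28}\ln N\;\|\varphi'\|_+\|\varphi\|_+ .\tag{S8}
$$

Normalize $\|\varphi\|_+=\|\varphi'\|_+=1$, and regard both vectors as elements of the Fock space of $b$ and $f$. Since $j\le C\gamma N^{-1/4}$, it suffices to prove $|\langle\varphi',s\varphi\rangle|\le C_\sigma N^{1/2-2/7}\ln N$.

Set $\Lambda=N^{4/7}$ and $L=N^{3/7}$. The parts of $\varphi$ and $\varphi'$ with $K>\Lambda$ have norm at most $\Lambda^{-1/2}=N^{-2/7}$, so their contributions obey the bound. We may thus assume $K\le\Lambda$ on both vectors. Then $\|H_r\varphi\|$ and $\|H_{r+1}\varphi'\|$ are at most $\Lambda^{1/2}$.

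The first form of Eq. (S1) gives the operator identity $V\nu=rH_{r+1}-(r+1)H_r$. With $F=(\nu+L)^{-1}$, it follows that

$$
s=L\,sF+\frac rV[sF,H_{r+1}]+\frac rVH_{r+1}sF-\frac{r+1}V\,sFH_r .\tag{S9}
$$

In the second term,

$$
[sF,H_{r+1}]=[s,H_{r+1}]F-(r+1)\kappa\,s[F,B].
$$

Here $[s,H_{r+1}]$ is a linear combination of $b$ and $f$ with coefficients bounded by $C_\sigma$. The elements of $\rho_L[F,B]\rho_L$ have modulus $t_\nu x_\nu x_{\nu-1}\le\sqrt{N/L}\le L$. By Eq. (S6), the first two terms of Eq. (S9) therefore contribute at most

$$
C_\sigma\sqrt N\,L\,\|\rho_L^{-1}\varphi'\|\,\|\rho_L^{-1}\varphi\|\le C_\sigma\sqrt N\,(L/N)^{1/2}\ln N .
$$

The last two terms contribute at most

$$
C_\sigma\sqrt{N\Lambda}\,\big(\|F\varphi\|+\|F\varphi'\|\big)\le C_\sigma\sqrt N\,(\Lambda/L)^{1/2}(NL)^{-1/4}\sqrt{\ln N}.
$$

Both $(L/N)^{1/2}$ and $(\Lambda/L)^{1/2}(NL)^{-1/4}$ equal $N^{-2/7}$. This proves Eq. (S8).

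## V. Dynamics of the four-well splitter

Let $W_R$ be $W$ with the couplings to sectors $r>R$ removed. With $\lambda=N^{1/60}$, define on the sectors $r\le R$ the norm

$$
\|\varphi\|_*=\|\rho\varphi_0\|+\|\varphi_1\|+N^{1/4}\|\rho^{-1}\varphi_1\|+\sum_{r=1}^R\lambda^{r-2}\|\varphi_r\|_+ .
$$

It dominates the usual norm, and the states of Sec. II satisfy $\|\psi\|_*\le C$. We claim that

$$
\|\mathcal GW_R\varphi\|_*+\|\Pi W\varphi\|\le\eta\|\varphi\|_*,\qquad \eta=\gamma\big(C+C_\sigma N^{-1/60}\big),\tag{S10}
$$

where we may take $\eta\ge\gamma$. Between sectors 0 and 1 we have $\|\rho^{\pm1}W\rho^{\mp1}\|\le C\gamma N^{1/4}$. We check each transition in turn.

- *From 1 to 0.* In sector 0, $\|\rho\mathcal G\rho\|\le6$, because $|V\nu+E|\ge\nu/2$ for $\nu\ge1$. The contribution is at most $C\gamma N^{1/4}\|\rho^{-1}\varphi_1\|$. The same bound holds for $|\langle n|W\varphi_1\rangle|$.

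- *From 0 to 1.* By Eq. (S7), the second and third terms of the norm are at most $C\gamma\|\rho\varphi_0\|$. By Eq. (S3) and the adjoint of Eq. (S6), the term $\lambda^{-1}\|\cdot\|_+$ is at most $C\gamma\lambda^{-1}\sqrt{\ln N}\,\|\rho\varphi_0\|\le C\gamma\|\rho\varphi_0\|$. The bound on $\rho^{-1}D$ gives $|\langle D,W\varphi_0\rangle|\le C\gamma\|\rho\varphi_0\|$.

- *Between $r$ and $r+1$, for $r\ge1$.* Equations (S3) and (S8) give a factor $C_\sigma\gamma N^{-1/28}\ln N$ in the norm $\|\cdot\|_+$. Equation (S8) also bounds $\langle D,W\varphi_2\rangle$. The weights cost at most a factor $\lambda$. For transitions into sector 1, Eq. (S6) controls the second and third terms of the norm at a cost $C\sqrt{\ln N}$. Finally, $\lambda N^{-1/28}(\ln N)^{3/2}\le CN^{-1/60}$.

This proves Eq. (S10).

Suppose first that $\eta\le1/2$. The series $\Psi=\sum_{l\ge0}(-\mathcal GW_R)^l\psi$ converges, and $\|\Psi-\psi\|_*\le C\eta$. Let $P$ project on the sectors $r\ge3$. From $\Psi=\psi-\mathcal GW_R\Psi$ and $(H^0-E)\mathcal G=1-\Pi+iP\mathcal G$ we obtain the exact identity

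$$
(H-E)\Psi=\Pi(H-E)\psi+\Pi W(\Psi-\psi)+iP\Psi+(W-W_R)\Psi .\tag{S11}
$$

The first term has norm $|g_n-g|$. The second is at most $C\eta^2$ by Eq. (S10). So is the third, since only orders $l\ge2$ reach $r\ge3$. For the fourth, $\lambda^{R-2}=N^{1/4}$ gives

$$
\|(W-W_R)\Psi\|\le C\gamma N^{1/4}\|\Psi_R\|\le C\gamma\|\Psi-\psi\|_*\le C\eta^2 .
$$

Duhamel's formula now yields

$$
\|e^{-iHT}\psi-e^{-iET}\psi\|\le2\|\Psi-\psi\|+T\|(H-E)\Psi\|\le C\big(\eta^2/\gamma+|g_n/g-1|\big).\tag{S12}
$$

If $\eta>1/2$, the final bound holds trivially, because then $\eta^2/\gamma>1/2$.

The state $|n\rangle$ is a combination of at most two of the states $\psi$, and these share the same phase $e^{-iET}$. Using Eq. (S2), we find

$$
\big\|(e^{-iHT}-S)|n\rangle\big\|\le C\big[\gamma+\sigma^2\xi^2+(1+|\xi|)N^{-1/2}\big]+C_\sigma\gamma N^{-1/30}.\tag{S13}
$$

Errors belonging to different $n$ are orthogonal. In a normalized superposition of $|u\rangle$ and $|v\rangle$, the weight of $|n\rangle$ is at most $2\binom Nn2^{-N}$. The second and fourth moments of $\xi$ are therefore bounded by absolute constants. By Chebyshev's inequality, the excluded values $|n-N/2|>N/10$ have total weight at most $C/N$. Averaging the square of Eq. (S13) over $n$ proves Eq. (5).

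Equation (3) follows from $S=\frac{1+i}2+\frac{1-i}2(-1)^n$ and $(-1)^n|u\rangle=(-1)^N|v\rangle$. If the actual particle number is $N'$, with $|N'-N|\le\sqrt N$, then Eq. (S13) is unchanged and the moments of $\xi$ remain bounded. This gives the tolerance to shot noise stated in the Letter.

## VI. Bare wells at strong interaction

We now prove Eq. (7). Since $J/V=\sigma\kappa/\sqrt2$, we may assume $N\sigma^2\le1/4$, the bound being trivial otherwise.

The additional gate interaction does not affect sectors 0 and 1. For $k=0$, Eq. (S2) holds with $\sigma^2\xi^2$ replaced by $N\sigma^2$. In sector 2, the inequality $\omega\le2\sigma^2V$ gives $H_2-E\ge V-N\omega\ge V/2$.

We repeat Sec. V with $R=2$ and the norm

$$
\|\varphi\|_*=\|\rho\varphi_0\|+\|\varphi_1\|+N^{1/4}\|\rho^{-1}\varphi_1\|+N^{1/4}\|\varphi_2\| .
$$

The transitions between sectors 0 and 1 are bounded as before. The transition from 1 to 2 contributes at most $C\gamma\sqrt N\,V^{-1}\|\varphi_1\|\le C\gamma\|\varphi_1\|$. For the transition from 2 to 1, we combine $\|W\varphi_2\|\le C\gamma N^{1/4}\|\varphi_2\|$ with $\|\mathcal G_1\|\le2$ and Eq. (S7). The same bound on $W\varphi_2$ controls $\Pi W\varphi_2$ and the last term of Eq. (S11).

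Thus Eqs. (S10)–(S12) hold with $\eta=C\gamma$. Averaging over $n$ gives Eq. (5) with $\delta=C(\gamma+N^{-1/2}+N\sigma^2)$.

Finally, the orbitals $u$ and $v$ have overlap $(1+\kappa)/2\ge1-\sigma^2/2$ with wells 1 and 3. Hence $|u\rangle$ and $|v\rangle$ differ from $|N,0,0,0\rangle$ and $|0,0,N,0\rangle$ by at most $\sigma\sqrt N$ in norm, and Eq. (7) follows.
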